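\documentclass[10pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.3cm]{geometry}

\title{Bead representations outside a polylogarithmic range}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{THM}{Theorem}
\newtheorem{COR}[THM]{Corollary}
\newtheorem{PROP}[THM]{Proposition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exam}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{nota}[thm]{Notation}
\numberwithin{equation}{section}

\newcommand{\kk}{\Bbbk}
\newcommand{\lie}{\mathfrak{Lie}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\dd}{\mathfrak{d}}
\newcommand{\cc}{\mathfrak{c}}
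\newcommand{\qq}{\mathfrak{q}}
\newcommand{\sym}{\mathfrak{S}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\LL}{\mathsf{L}}
\newcommand{\RR}{\mathsf{R}}
\newcommand{\PP}{\mathsf{P}}
\newcommand{\FF}{\mathsf{F}}
\newcommand{\Ub}{\overline{U}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\im}{\operatorname{im}}

\begin{document}

\begin{abstract}
The composition factors of the bead representations of Turchin and Willwacher are governed by the homology of a free Lie algebra with coefficients in Schur functors $S^\lambda$ of the adjoint representation.

We calculate this homology exactly in polynomial degree $N$, whenever $\lambda$ has at least $C(\log N)^3$ rows or has second row of length at least $C(\log N)^7$. For such $\lambda$, the first homology vanishes unless $\lambda$ is a hook, and for a hook it is a homology group of $\mathcal{M}_{0,N}$. This gives the multiplicity of $\lambda$ in every bead representation with $N$ beads. Neither threshold can be replaced by $o(\log N)$.

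The proof rests on an effective centralizer theorem for the generic odd Lie element of the tensor algebra.
\end{abstract}

\maketitle

\section{Introduction}

Turchin and Willwacher constructed the \emph{bead representations} of the groups $\mathrm{Out}(F_g)$ and posed the problem of decomposing them \cite[Section 2.5]{TW19}. The same representations describe the projective polynomial outer functors on free groups \cite{PV18,Pow22} and the compactly supported cohomology of configuration spaces of graphs \cite{GH22}. They enter into hairy graph homology \cite{TW17} and the cohomology of $\mathcal{M}_{2,n}$ \cite{BCGY21,CW26}.

We use the algebraic form of the problem studied by Powell \cite{Pow22}. Let $\kk$ be a field of characteristic zero and $\g=\lie(V)$ the free Lie algebra on a finite-dimensional $\kk$-vector space $V$. For a partition $\lambda$, the homology $H_*(\g;S^\lambda\g)$ is that of the complex
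\begin{equation}\label{eqn:complex}
V\otimes S^\lambda\g\longrightarrow S^\lambda\g .
\end{equation}
Write $(-)^{[N]}$ for the part of polynomial degree $N$ in $V$. For $\rho\vdash N$, let $b_{\rho,\lambda}$ be the multiplicity of the functor $S^\rho V$ in $H_0(\g;S^\lambda\g)^{[N]}$. This is the multiplicity of the composition factor $\lambda$ in the projective outer functor indexed by $\rho$, which is the algebraic model for a bead representation of type I \cite[Sections 4 and 5]{Pow22}. The Euler characteristic of \eqref{eqn:complex} is explicit, so that finding the $b_{\rho,\lambda}$ amounts to finding $H_1$.

Previous calculations concern special families. Some families of $\rho$ were treated by Powell and Vespa \cite{PV18}, and Powell \cite{Pow22} treated $\rho=(1^N)$ and $\rho=(2,1^{N-2})$ by truncating the coefficients. Gadish and Hainaut \cite{GH22} settled the case where $\lambda$ is a row or a column, and all cases with $N\leq 10$. Powell \cite{Pow25} settled $N-|\lambda|\leq 2$, confirming one of their conjectures.

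Our main result applies to every $\rho$, and allows $N$ to be superpolynomially large compared with $|\lambda|$.

\begin{THM}\label{THM1}
There is an absolute constant $C$ with the following property. Let $N\geq2$ and let $\lambda$ be a partition with $\ell(\lambda)$ rows such that
\begin{equation}\label{eqn:range}
\ell(\lambda)\geq C(\log N)^3\qquad\text{or}\qquad\lambda_2\geq C(\log N)^7 .
\end{equation}
\begin{enumerate}
\item If $\lambda$ is not a hook, then $H_1(\g;S^\lambda\g)^{[N]}=0$.
\item If $\lambda=(a,1^b)$, then there is a natural isomorphism
$H_1(\g;S^\lambda\g)^{[N]}\cong H_1(\g;\Lambda^{2a+b-1}\g)^{[N]}$.
\end{enumerate}
\end{THM}

By the result of Gadish and Hainaut for columns, the functor in (2) corresponds to the $\sym_N$-module $\mathrm{sgn}_N\otimes H_{N-2a-b-1}(\mathcal{M}_{0,N})$. To state the resulting multiplicities, we use the notation of \cite{Mac95} for symmetric functions, with square brackets for plethysm and $\mu$ for the M\"obius function. The Euler characteristic of \eqref{eqn:complex} is
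\[
\chi_\lambda:=(1-p_1)\,s_\lambda[\mathcal L],\qquad\text{where}\quad
\mathcal L=\sum_{n\geq1}\frac1n\sum_{k\mid n}\mu(k)\,p_k^{n/k}.
\]

\begin{COR}\label{COR2}
If $\lambda$ satisfies \eqref{eqn:range} then, for every $\rho\vdash N$,
\[
b_{\rho,\lambda}=
\begin{cases}
\langle\chi_\lambda,s_\rho\rangle&\text{if $\lambda$ is not a hook,}\\
\langle\chi_\lambda,s_\rho\rangle+\sum_{j\geq1}\langle\chi_{(1^{2a+b-1+2j})},s_\rho\rangle&\text{if $\lambda=(a,1^b)$.}
\end{cases}
\]
\end{COR}

Condition \eqref{eqn:range} holds as soon as $\lambda$ has $C^2(\log N)^{10}$ boxes outside its first row. Of the $\exp(\Theta(\sqrt N))$ partitions with $|\lambda|\leq N$, it excludes at most $\exp(O((\log N)^4))$. For a fixed rank $g\geq2$, the relevant partitions are those with at most $g$ rows. There are $\Theta(N^g)$ of these, of which $O(N(\log N)^{7(g-1)})$ are excluded.

The thresholds have the correct shape, up to the exponents of the logarithm.

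\begin{PROP}\label{PROP3}
If $1\leq|\lambda|\leq\frac12\log N$, then the functor $H_1(\g;S^\lambda\g)^{[N]}$ is non-zero.
\end{PROP}

Theorem \ref{THM1} does not finish the problem. It leaves out the partitions that are close to a single row, however long that row may be. Also, the constant $C$ is effective but large, so that the Theorem adds nothing to the existing tables for small $N$.

\subsection{Methods and further results}

Let $U=T(V)$ be the enveloping algebra of $\g$. Moving a factor of an exterior power to the left or right end of a word defines operators
\[
\LL,\RR:\Lambda^n\g\otimes U\longrightarrow\Lambda^{n-1}\g\otimes U .
\]
They are left and right multiplication by the \emph{generic odd Lie element} $\theta$.

In a free algebra, a non-zero element is not a zero divisor, equations $xy=y'x$ are controlled by Cohn's weak algorithm \cite{Coh06}, and the centralizer of a non-scalar element is a polynomial ring, by Bergman's theorem \cite{Ber69}. We prove counterparts of these statements for $\theta$, in degrees up to $N$, once $n$ exceeds a power of $\log N$. The argument has three stages.
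\begin{enumerate}
\item The operator $\LL$ is injective for $n\gg(\log N)^2$ (Theorem \ref{thm:injective}). An element of its kernel yields a non-commutative polynomial with exponentially many roots, and such a polynomial has exponentially large degree.
\item The centralizer of $\theta$ is spanned by its powers for $n\gg(\log N)^3$ (Corollary \ref{cor:centralizer}). The coefficients of a cycle in \eqref{eqn:complex} are annihilated by $\theta^2$, and this proves Theorem \ref{THM1} when $\lambda$ has many rows. Hooks are exceptional because $\theta$ and $\theta^2$ span a Lie superalgebra of dimension $(1|1)$.
\item When $\lambda$ has two long rows, we use the Lie words $\ad_x^iy$ to manufacture many rows (Section \ref{sect:two_rows}).
\end{enumerate}
At each stage, contraction of tensor factors reduces the question to Lie elements of nearly equal degrees. Such elements are free generators of a term of the lower central series.

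\tableofcontents

\part{Preliminaries}

\section{Background}

This Section fixes conventions and records two elementary properties of $H_1$. None of the bounds in the paper depends on $V$.

\subsection{Notation and conventions}

Choose a basis $(v_i)$ of $V$. The degree in $V$ is called the \emph{weight}, and modules are graded by non-negative weights. We write $\g_{\leq s}$, $\g_{[t,s]}$ and so on for the sum of the components with weights in a real interval. The augmentation ideal of $U$ is $\Ub$.

Exterior and symmetric powers are identified with alternating and symmetric tensors when convenient. Fix homogeneous bases in the factors of a tensor product. A \emph{term} of a tensor is a basis tensor that occurs in it. A \emph{coefficient} with respect to some of the factors is obtained by applying dual basis vectors to these factors.

We use the following standard facts (see \cite{Reu93} for free Lie algebras).
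\begin{enumerate}
\item[(F1)] By the Shirshov--Witt theorem, $\g_{\geq t}$ is free on a graded subspace $B$, which contains $\g_{[t,2t)}$. It is thus also graded by \emph{length} in $B$.
\item[(F2)] A non-zero Lie element of $B^{\otimes p}$ can be a symmetric tensor only if $p=1$, and an alternating tensor only if $p\leq2$.
\item[(F3)] Let $\n$ be a Lie algebra and $M$ a module. Write $u\mapsto\sum u'\otimes u''$ for the coproduct of $U\n$ and $u\mapsto u^*$ for the antipode. The automorphism
\[
\sigma(u\otimes a)=\sum u'\otimes(u'')^*a
\]
of $U\n\otimes M$ carries the diagonal action to left multiplication on $U\n$. Hence the tensor product of a free module with any module is free, and $u\otimes a\mapsto u^*a$ induces $H_0(\n;U\n\otimes M)\cong M$.
\item[(F4)] Symmetrization $S(\n)\to U\n$ is an isomorphism of coalgebras and of adjoint modules.
\end{enumerate}

\subsection{Freeness in a range}

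\begin{defn}
A $\g$-module $M$ is \emph{$N$-free} if $H_1(\g;M)=\ker(V\otimes M\to M)$ vanishes in weights $\leq N$.
\end{defn}

\begin{lem}\label{lem:free}
Suppose that $M$ is $N$-free. Then so is $M\otimes M'$ for every $M'$, and so is any module admitting a map to $M$ that is injective in weights $\leq N$. In particular, if $S^\nu\g$ is $N$-free and $\lambda$ contains $\nu$, then $S^\lambda\g$ is $N$-free.
\end{lem}

\begin{proof}
Given a cycle in $V\otimes M\otimes M'$, its component of least $M'$-weight lies in $H_1(\g;M)\otimes M'$. This proves the first assertion. The second is clear, and the third follows by Pieri's rule.
\end{proof}

The next Lemma reflects the triviality of the action of inner automorphisms on the homology (compare \cite{Pow23}). It holds for $V$ of any dimension.

\begin{lem}\label{lem:fox}
Let $\sum_iv_i\otimes m_i\in V\otimes\g^{\otimes n}$ be a cycle, with $n\geq 1$. Then each $m_i$ lies in the kernel of the action map $\g\otimes\g^{\otimes n-1}\to\g^{\otimes n-1}$.
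\end{lem}

\begin{proof}
The Fox derivatives $\partial_i:\g\to U$, defined by $a=\sum_i\partial_i(a)v_i$, satisfy $\partial_i[v_j,a]=v_j\partial_i(a)-\delta_{ij}a$. Applying $\partial_i\otimes1$ to $\sum_jv_j\cdot m_j=0$ gives
\[
m_i=\sum_jv_j\cdot(\partial_i\otimes1)m_j\quad\text{in }U\otimes\g^{\otimes n-1},
\]
where $U$ carries left multiplication. Thus $m_i$ vanishes in $H_0$, and (F3) gives the result.
\end{proof}

\section{Contractions and windows}

This Section provides the tools for reducing to Lie elements of nearly equal weights. From now on $N\geq2$ is fixed, and
\[
E:=\g_{\leq N},\qquad d:=\lceil\log_2N\rceil,\qquad w:=\lfloor100\log N\rfloor+1 .
\]

Let $(e_c)$ be a homogeneous basis of $E$. The elements $\xi_c$ of the dual basis are called \emph{variables}, and $\xi_c$ is assigned the weight of $e_c$. They act on $\Lambda(E)$ by contraction and on $S(E)$ by differentiation. A \emph{monomial} is a product of variables. The word \emph{degree} now refers to the number of factors.

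\begin{lem}\label{lem:integrate}
Let $R$ be $\Lambda(\g_{\leq s})$ or $S(\g_{\leq s})$, with $s\leq N$. Let $\alpha=\sum_c\xi_c\otimes\alpha_c:R\otimes X\to R\otimes Y$ be injective on $R^{n-1}\otimes X$. Suppose that $y\in R^n\otimes Y$ satisfies $\xi y\in\im\alpha$ for all $\xi$ in a set $\Xi$ of variables. Then $y$ is congruent modulo $\im\alpha$ to an element killed by $\Xi$.
\end{lem}

\begin{proof}
Let $\varepsilon$ be the sign such that $\xi\xi'=\varepsilon\xi'\xi$, so that $\xi\alpha=\varepsilon\alpha\xi$. Write $\xi y=\alpha z_\xi$ with $z_\xi\in R^n\otimes X$. Injectivity gives $\xi'z_\xi=\varepsilon\xi z_{\xi'}$ for all $\xi,\xi'\in\Xi$. By the Poincar\'e lemma in the (even or odd) variables $\Xi$, there is a $z$ with $\xi z=z_\xi$ for all $\xi\in\Xi$. Then $\Xi$ kills $y-\varepsilon\alpha z$.
\end{proof}

\begin{lem}\label{lem:greedy}
Let $H=\bigoplus_{n\geq0}H^n$ be a module over an exterior or symmetric algebra whose variables lower $n$ by one and have weights in $[1,N]$. Suppose that no non-zero element of degree $>p$ is killed by all the variables. Let $J\geq1$ and $0\neq h\in H^n$, with $n\geq p+Jw$. Then there exist $s\in[1,N]$ and monomials $f,g$ such that:
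\begin{enumerate}
\item $\deg f\leq J(w-1)$, and $fh$ is killed by the variables of weight $>s$;
\item $g$ is a product of $J$ variables with weights in $(0.99s,s]$, and $gfh\neq0$.
\end{enumerate}
\end{lem}

\begin{proof}
The intervals $(0.99s,s]$, for $s=0.99^iN$ and $0\leq i<w$, cover $[1,N]$. Run through them from the top. At each one, choose a monomial of maximal degree in its variables that does not kill the current element. If this degree is at least $J$, stop. Otherwise apply the monomial and continue. If the process never stopped, it would produce a non-zero element of degree $>p$ killed by all the variables.
\end{proof}

\begin{nota}\label{nota:window}
For $s\in[1,N]$, set
\[
s_0:=0.96s,\qquad A:=\g_{[s_0,s]},\qquad\h:=\g_{\geq s_0},\qquad\n:=\g/\h,\qquad\A:=\h/[\h,\h].
\]
We call $A$ the \emph{window}. It embeds in the $\n$-module $\A$. A variable or basis vector is \emph{large} if its weight is $>s$ and \emph{small} if its weight is $<s_0$.
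\end{nota}

We shall repeatedly use the following estimate. A product of $n$ basis vectors, of which none is large and $q$ are small, has weight at most
\begin{equation}\label{eqn:deficit}
ns-0.04\,qs .
\end{equation}

\part{The generic odd Lie element}

\section{Injectivity of multiplication}

Set $\theta:=\sum_c\xi_c\otimes e_c\in\Lambda(E^*)\otimes U$. Left and right multiplication by $\theta$ are the operators on $\Lambda(E)\otimes U$ given by
\[
\LL(\omega\otimes u)=\sum_c\xi_c\omega\otimes e_cu,\qquad
\RR(\omega\otimes u)=\sum_c\xi_c\omega\otimes ue_c .
\]
They preserve the total weight, and they anticommute with each other and with the variables. The aim of this Section is the following.

\begin{thm}\label{thm:injective}
Set $n_0:=(4d+4)w$. For $n\geq n_0$, both $\LL$ and $\RR$ are injective on $\Lambda^nE\otimes U$.
\end{thm}

\subsection{Counting non-commutative roots}

A non-zero polynomial in $t_0,\dots,t_k$ that is divisible by $t_0+\sum_{i\in X}t_i$ for every $X\subset\{1,\dots,k\}$ has degree at least $2^k$ in $t_0$. We extend this to tensor algebras by a Newton polygon argument. In this subsection, $\g$ acts on $U$ by left multiplication.

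\begin{lem}\label{lem:uncertainty}
Let $0\neq m\in U\otimes U$ be homogeneous. Suppose that all terms of $m$ and of $\sigma m$ have weight $\geq t$ in the first factor. Then some term of $m$ has weight $\geq2t$ in the first factor.
\end{lem}

\begin{proof}
Let $k$ be the least weight occurring in the second factor of $m$, and write $m=\sum_\omega m_\omega(1\otimes\omega)$, summing over the words $\omega$ of length $k$. Since $\sigma$ commutes with right multiplication on the second factor, each $m_\omega$ satisfies the hypothesis. We may therefore assume that $k=0$, so that the total weight $T$ of $m$ is attained in the first factor.

Write $m=\sum u\otimes a$ and $\sigma m=\sum\tilde u\otimes\tilde a$. The antipode axiom and cocommutativity give
\[
\sum u^*a'\otimes a''=\sum\tilde a'\otimes\tilde u\,\tilde a'' .
\]
This element has weight $T$. It is non-zero, because $u\otimes a\mapsto\sum u^*a'\otimes a''$ is bijective. The left side shows that its second factor has weight $\leq T-t$, and the right side shows the same for its first factor. Hence $T\leq2(T-t)$.
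\end{proof}

\begin{prop}\label{prop:roots}
Let $0\neq m\in U^{\otimes k+1}$, with factors numbered $0,\dots,k$. Suppose that, for every $X\subset\{1,\dots,k\}$, the element $m$ vanishes in the coinvariants for the action of $\g$ on the factors $X\cup\{0\}$. Then some term of $m$ has weight $\geq2^k$ in factor $0$.
\end{prop}

\begin{proof}
The case $k=0$ is clear. For $k>0$, let $\sigma$ act on the factors $0$ and $k$. By (F3), both $m$ and $\sigma m$ satisfy the hypothesis for all $X\subset\{1,\dots,k-1\}$.

Let $T$ be the largest combined weight of the factors $0$ and $k$ in $m$, and let $m_T$ be the corresponding component. Let $a$ be the largest weight of factor $k$ in $m$. The inductive hypothesis, applied to the coefficient of a word of weight $a$ in that factor, gives $T\geq a+2^{k-1}$. Thus every term of $m_T$ has weight $\geq2^{k-1}$ in factor $0$. The same holds for $(\sigma m)_T=\sigma(m_T)$. Now apply Lemma \ref{lem:uncertainty} to a non-zero coefficient of $m_T$ with respect to the factors $1,\dots,k-1$.
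\end{proof}

\subsection{The relation module}

Computing $H_*(\h)=\mathrm{Tor}^U_*(U\n,\kk)$ from the resolution $U\otimes V\to U$ gives the Magnus exact sequence
\begin{equation}\label{eqn:magnus}
0\to\A\to U\n\otimes V\to U\n\to\kk\to0 .
\end{equation}
Here $U\n\otimes V=\Ub/\h\Ub$, and the first map is induced by $\h\subset\Ub$. For groups, the following is a case of the projectivity of Lie powers of relation modules, for which see Kov\'acs and St\"ohr \cite{KS11}.

\begin{lem}\label{lem:projective}
The $U\n$-module $\Lambda^2\A$ is free.
\end{lem}

\begin{proof}
Place $\A\to U\n\otimes V\to U\n$ in homological degrees $2,1,0$. The graded exterior square of this complex has homology $\Lambda^2\kk=0$. Its top term is $\Lambda^2\A$ and its other terms are projective by (F3). It therefore splits, and $\Lambda^2\A$ is projective. A graded projective module that is bounded below is free.
\end{proof}

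\subsection{Proof of Theorem \ref{thm:injective}}

The antipode exchanges $\LL$ and $-\RR$, so we treat $\LL$. Suppose that $m\in\Lambda^nE\otimes U$ is non-zero and homogeneous, with $\LL m=0$. Write
\[
m=m_0\otimes1+m_+,\qquad m_+\in\Lambda^nE\otimes\Ub .
\]
Since $\LL$ is right $U$-linear, we may remove a suffix as in Lemma \ref{lem:uncertainty} and assume that $m_0\neq0$. The kernel of $\LL$ is stable under monomials.

\emph{Step 1: reduction to a window.} Apply Lemma \ref{lem:greedy} to $m_0$, with $p=0$ and $J=4d+4$. Enlarge $f$ until $gfm_0$ is a non-zero scalar. Then $fm_0\in\Lambda^J(\g_{\leq s})$ has weight $>0.99Js$, so that each of its terms has fewer than $J/4$ small factors, by \eqref{eqn:deficit}. Apply a monomial of maximal degree in the small variables that does not kill it. The result lies in $\Lambda(A)$ and has degree $>3J/4$. After further contractions, we may assume that
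\[
0\neq m_0\in\Lambda^{2d+3}A .
\]

\emph{Step 2: vanishing in coinvariants.} Let $j\geq1$ and set $F=(\Lambda^2\A)^{\otimes j}$. We claim that every contraction $fm_0\in\Lambda^{2j+1}A\subset\A\otimes F$ vanishes in $H_0(\n;\A\otimes F)$.

Let $\zeta:\Lambda^{2j}\g\to\g^{\otimes j}$ bracket the factors in consecutive pairs. The Jacobi identity gives $\sum_ce_c\cdot\zeta(\xi_c\omega)=0$ for all $\omega\in\Lambda^{2j+1}E$. Hence, for $u\in\Ub$,
\[
\sum_ce_cu\otimes\zeta(\xi_c\omega)=-u\otimes\sum_ce_c\cdot\zeta(\xi_c\omega)=0\quad\text{in }H_0(\g;\Ub\otimes\g^{\otimes j}),
\]
where $\Ub$ carries left multiplication. The equation $\LL(fm)=0$ now shows that $\sum_ce_c\otimes\zeta(\xi_cfm_0)$ also vanishes in this space.

Since $\Ub$ is free, the functor $H_0(\g;\Ub\otimes-)$ is exact. The element therefore vanishes with $\g^{\otimes j}$ replaced by the submodule $[\h,\h]^{\otimes j}$. As $\h$ is free, $[\h,\h]/[\h,[\h,\h]]\cong\Lambda^2\A$. Passing to quotients, we find that $fm_0$ vanishes in $H_0(\n;(\Ub/\h\Ub)\otimes F)$. Finally, $F$ is free by Lemma \ref{lem:projective}, so that $H_0(\n;\A\otimes F)$ injects into this space, by \eqref{eqn:magnus}. This proves the claim.

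\emph{Step 3: counting roots.} Regard $m_0$ as an element of $F_0\otimes\dots\otimes F_d$, where $F_0=\A\otimes\Lambda^2\A$ and $F_i=\Lambda^2\A$ for $i>0$. By Step 2, it vanishes in the coinvariants for the action on the factors $X\cup\{0\}$, for every $X\subset\{1,\dots,d\}$.

Each $F_i$ is a free $U\n$-module. Its generators have weight $\geq3s_0$ if $i=0$ and $\geq2s_0$ otherwise. Projecting to a suitable rank one summand of each gives a non-zero $\overline m\in(U\n)^{\otimes d+1}$ with the same vanishing properties, in which every factor has weight at most $3(s-s_0)=0.12s$.

The map $U\to U\n$ is bijective in weights $<s_0$, so that $\overline m$ has a unique lift to $U^{\otimes d+1}$ with the same weights. By (F3), the condition for $X$ says that the antipode of factor $0$, acting on the factors $X$, gives zero. This calculation only involves weights $\leq0.24s$ in each factor, so the lift satisfies the same conditions. Proposition \ref{prop:roots} gives $2^d\leq0.12s<N$, a contradiction.\qed

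\section{Rigidity in a window}

This Section determines the small Lie elements that act in the same way on many factors from a window. We keep Notation \ref{nota:window}.

\begin{nota}
Number the factors of $\g\otimes A^{\otimes J}$ by $0,\dots,J$, and let $\beta_i:\g\otimes A^{\otimes J}\to\h^{\otimes J}$ be the action of factor $0$ on factor $i$. An element $m$ is \emph{balanced} if it is symmetric or alternating in the factors $1,\dots,J$ and $\beta_1m=\dots=\beta_Jm$.

Set $D:=\g_{[0.46s,\,0.52s]}$, so that $[D,D]\cong\Lambda^2D$ by (F1). Let
\[
\Theta_J:=\Lambda^{2J+1}D\subset D\otimes[D,D]^{\otimes J}.
\]
Its elements are symmetric in the factors $1,\dots,J$. By the Jacobi identity, factor $0$ acts as zero on each of these factors.
\end{nota}

\begin{lem}\label{lem:one_scale}
Let $J\geq3$ and $0<t\leq s_0$. Every balanced $m\in(\g_{[t,2t)}\cap\g_{<s_0})\otimes A^{\otimes J}$ lies in $\Theta_J$.
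\end{lem}

\begin{proof}
Write $\g_{\geq t}=\lie(B)$. Factor $0$ lies in $B$, and $A$ is graded by length. Let $\tau$ multiply by $-1$ the components whose factor $1$ has odd length. Then $(\beta_1+\beta_2)\tau m=0$, so that $\tau m$ is a cycle for $\lie(B)$ in the factors $0,1,2$. By Lemma \ref{lem:fox}, the bracket of the factors $1$ and $2$ kills $\tau m$. The bracket is injective on $\Lambda^2A$ by (F1), so $\tau m$ is symmetric in these two factors.

It follows that the factors $1$ and $2$ always have lengths of equal parity if $m$ is symmetric, and of opposite parity if $m$ is alternating. The same holds for every pair of factors. As $J\geq3$, we have $m=0$ in the alternating case. In the symmetric case, the factors $1$ and $3$ have opposite parities in $\beta_1m$ and equal parities in $\beta_2m$. Hence $\beta_im=0$ for all $i$.

Consider the component of $m$ with lengths $p_1,\dots,p_J$, as an element of $B^{\otimes1+\sum p_i}$. The equation $\beta_im=0$ says that it is fixed by the cycle of order $p_i+1$ through position $0$ and the positions of factor $i$. Any two of these cycles meet in one point, so their commutator is a $3$-cycle. The conjugates of these $3$-cycles by the given cycles connect all the positions, and hence generate the alternating group. The component is therefore the sum of a symmetric tensor and an alternating tensor.

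By $GL(B)$-equivariance, both summands are Lie elements in each factor and are fixed by the cycles. By (F2), the symmetric summand vanishes unless all $p_i=1$. The alternating summand vanishes unless all $p_i\leq2$ and all the cycles are even, that is, unless all $p_i=2$. If all $p_i=1$, the component is a symmetric tensor in $\g_{<s_0}\otimes A^{\otimes J}$, and so is zero.

Thus $m\in\Lambda^{2J+1}B$. In each term, the weights of any two letters have sum in $[s_0,s]$. Comparing three letters shows that each has weight in $[s_0-s/2,\,s-s_0/2]=[0.46s,0.52s]$.
\end{proof}

\begin{prop}\label{prop:rigidity}
Let $J\geq3d$ and let $m\in\g_{<s_0}\otimes A^{\otimes J}$ be symmetric or alternating in the factors $1,\dots,J$. Suppose that the $\beta_im$ all have the same image in $\A^{\otimes J}$. Then $m\in\Theta_J$. In particular, $m=0$ in the alternating case.
\end{prop}

\begin{proof}
First, $A+[\g_{<s_0},A]$ meets $[\h,\h]$ trivially. Indeed, a homogeneous element of the intersection has weight in $[2s_0,s_0+s)$. It thus lies in both $[\g_{[0.92s,s_0)},A]$ and $[A,A]$, and these are independent by (F1). It follows that $m$ is balanced.

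Let $m'$ be the sum of the terms of $m$ whose factor $0$ has weight $<0.4s$. Choose three factors $G\subset\{1,\dots,J\}$ and take a homogeneous component of a coefficient of $m$ with respect to the factors outside $G\cup\{0\}$. It is balanced, and the weights of its factor $0$ lie in an interval of length $0.12s$. If one of these weights is $\geq0.4s$, then they all lie in some $[t,2t)$ with $t\leq s_0$, and the component lies in $\Theta_3$ by Lemma \ref{lem:one_scale}. Each such component therefore belongs entirely to $m'$ or entirely to $m-m'$. Hence $m'$ and $m-m'$ are balanced, and $m-m'\in D\otimes A^{\otimes J}$. By Lemma \ref{lem:one_scale} again, $m-m'\in\Theta_J$.

To show that $m'=0$, it suffices to prove the following, since $2^d\geq N$. \emph{A non-zero balanced element of $\g_{<0.4s}\otimes A^{\otimes J}$ with $J\geq3k$ has a term of weight $\geq2^k$ in factor $0$.} This is clear for $k=0$. For $k>0$, choose $G$ as above and let $a$ be the largest total weight of the factors in $G$. A non-zero coefficient of a basis tensor of weight $a$ in these factors is balanced. By induction, it has a term of weight $t\geq2^{k-1}$ in factor $0$.

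Now take the component of largest total weight in the factors $G\cup\{0\}$. This weight is at least $a+t$, so that factor $0$ has weight $\geq t$ in every term of the component. If these weights were all $<2t$, Lemma \ref{lem:one_scale} would force them to be $\geq0.46s$, which is false. One of them is therefore at least $2t$.
\end{proof}

\section{The centralizer theorem}

This Section solves the equation $\LL y=\RR y'$. Set $p:=n_0+1$ and $n_1:=p+101pw$.

\begin{thm}\label{thm:two_sided}
Let $n\geq n_1$ and $y\in\Lambda^nE\otimes\Ub$. If $\LL y\in\im\RR$, then $y\in\im\RR$.
\end{thm}

The Theorem asserts the vanishing of
\[
H^n:=\{y\in\Lambda^nE\otimes\Ub\mid\LL y\in\im\RR\}\big/\RR(\Lambda^{n+1}E\otimes U).
\]
These spaces are graded by weight and form a module over $\Lambda(E^*)$. Theorem \ref{thm:injective} and Lemma \ref{lem:integrate} have the following consequence for $n\geq p$.
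\begin{enumerate}
\item[($*$)] A class in $H^n$ that is killed by a set of variables has a representative $y$ killed by them. The element $y'\in\Lambda^nE\otimes U$ with $\LL y=\RR y'$ is then also killed by them. In particular, a class killed by all the variables is zero.
\end{enumerate}

\subsection{Two reductions}

\begin{lem}\label{lem:window_exact}
For $n\geq p$, a class in $H^n$ that is killed by all small and all large variables is zero.
\end{lem}

\begin{proof}
By ($*$), we have $\LL y=\RR y'$ with $y,y'\in\Lambda^nA\otimes U$. Write $\h=\lie(B)$ and $I=\h U$. Since $U$ is free over $U\h$, multiplication gives $I\cong B\otimes U$ and $I/I^2\cong\A\otimes U\n$.

Let $\overline y,\overline y'\in\A^{\otimes n}\otimes U\n$ be the reductions of $y,y'$ modulo $I$. Define $\tau_i(\omega\otimes u)=\sum(u'\cdot_i\omega)\otimes u''$, where $\cdot_i$ is the action on the $i$th factor. In $U$ one has $ua=\sum\ad(u')(a)\,u''$. The equation modulo $I^2$ therefore reads $\overline y=\tau_1\overline y'$. By antisymmetry, $\overline y=\tau_i\overline y'$ for all $i$.

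Identify $U\n$ with $S(\n)$ by (F4). Differential operators with constant coefficients commute with the $\tau_i$, by coassociativity. If $\overline y'$ were not constant in $S(\n)$, a suitable derivative would be a constant plus a non-zero linear part $m\in\Lambda^nA\otimes\n$. Since the $\tau_i$ agree on this derivative, the $\beta_im$ would agree in $\A^{\otimes n}$. This contradicts Proposition \ref{prop:rigidity}, as $n\geq3d$. Hence $\overline y'$ is constant and equals $\overline y$. As $y$ has no constant term, both vanish.

Thus $y,y'\in\Lambda^nA\otimes I$. For $e_c\in A\subset B$, let $\pi_c:I\cong B\otimes U\to U$ be the corresponding coordinate, which is right $U$-linear. Applying it to $\LL y=\RR y'$ gives $\xi_cy=\RR(\pi_cy')$. The class is therefore killed by all the variables, and is zero by ($*$).
\end{proof}

\begin{lem}\label{lem:truncate}
Let $n\geq p$ and let $h\in H^n$ be homogeneous and killed by the large variables. Let $f$ be a monomial of degree $n_0$ in variables of weight $\leq s$. Then $fh$ has a homogeneous representative in $\Lambda(\g_{\leq s})\otimes\Ub$ whose terms have $U$-weight $<2n_0s$.
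\end{lem}

\begin{proof}
Put $E'=\g_{\leq s}$ and $K=n_0\lfloor s\rfloor$. By Theorem \ref{thm:injective}, $\LL:\Lambda^{n_0}E'\otimes U\to\Lambda^{n_0-1}E'\otimes U$ is injective. In total weights $\geq K$, both sides are free right $U$-modules on their components of weight $K$. A linear retraction in weight $K$ thus extends to a right $U$-linear retraction $\pi$ in weights $\geq K$. Extend $\pi$ by zero in lower weights and write
\[
(f\otimes1)\circ\pi=\sum_{f'}f'\otimes b_{f'}=:\Pi ,
\]
where $f'$ runs through the monomial basis of $\Lambda^{n_0-1}(E'^*)$ and $b_{f'}:U\to U$ is linear. Each $b_{f'}$ is homogeneous, raises weight by at most $K-\lfloor s\rfloor$, and is right $U$-linear on $U_{\geq K}$. Moreover,
\[
\sum_{f',c}f'\xi_c\otimes b_{f'}(e_cu)=f\otimes u\quad\text{in }\Lambda^{n_0}(E'^*)\otimes U,\qquad\text{for }u\in U_{\geq K}.
\]

The same formula defines $\Pi$ on the whole of $\Lambda(E')\otimes U$. Put $\varepsilon=(-1)^{n_0-1}$. The operators $f-\Pi\LL$ and $\Pi\RR-\varepsilon\RR\Pi$ vanish on $\Lambda(E')\otimes U_{\geq K}$ and raise the $U$-weight by at most $K$. By ($*$), we can represent $h$ by a homogeneous $y$ with $\LL y=\RR y'$ and $y,y'\in\Lambda^nE'\otimes U$. The required representative is
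\[
fy-\varepsilon\RR\Pi y'=(f-\Pi\LL)y+(\Pi\RR-\varepsilon\RR\Pi)y' .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:two_sided}]
Suppose that $h\in H^n$ is non-zero and homogeneous. Apply Lemma \ref{lem:greedy} with $J=n_0+100p$. Using ($*$), enlarge $f$ until $0\neq gfh\in H^p$. Write $g=g_1g_2$, with $\deg g_1=100p$ and $\deg g_2=n_0$. By Lemma \ref{lem:truncate}, the class $g_2fh$ has a homogeneous representative $y\in\Lambda^{101p}(\g_{\leq s})\otimes\Ub$ with $U$-weights $<2ps$.

Since $g_1y\neq0$, the weight of $y$ exceeds $99ps$. By \eqref{eqn:deficit}, a term of $y$ with $q$ small factors satisfies $99p<103p-0.04q$, so that $q<100p$. Apply to the class of $y$ a monomial of maximal degree in the small variables that does not kill it. The result is a non-zero class of degree $>p$ killed by all small and all large variables. This contradicts Lemma \ref{lem:window_exact}.
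\end{proof}

\subsection{The centralizer}

For a $\g$-module $M$, let $\PP:=\sum_c\xi_c\otimes e_c$ act on $\Lambda(E)\otimes M$. From now on $U$ carries the adjoint action, so that $\PP=\LL-\RR$ on $\Lambda(E)\otimes U$. The space of polynomials in $\theta$ is
\[
\K:=\sum_{j\geq0}\LL^j(\Lambda(E)\otimes1).
\]
On $\Lambda(E)\otimes1$ one has $\RR\LL^j=(-1)^j\LL^{j+1}$. Thus $\K$ is stable under $\LL$, $\RR$ and the variables, and $\PP^2\K=0$. An element of $\K$ without constant term lies in $\RR\K$.

\begin{cor}\label{cor:centralizer}
Let $M$ be a $\g$-module and $m\in\Lambda^nE\otimes U\otimes M$. If $n\geq n_1$ and $\PP m\in\K\otimes M$, then $m\in\K\otimes M$. Consequently, if $n>n_1$ and $\PP^2m=0$, then $m\in\K\otimes M$.
\end{cor}

\begin{proof}
We first show, by descending induction on $n\geq n_1$, that $y\in\Lambda^nE\otimes U$ lies in $\K$ if $(\LL\pm\RR)y\in\K$ for either sign. The induction starts because $\Lambda^nE=0$ for large $n$. We may assume that $y$ has no constant term. Write $(\LL\pm\RR)y=\RR k$ with $k\in\K$ of degree $n$. By Theorem \ref{thm:two_sided}, $y=\RR z$ for some $z$ of degree $n+1$. Injectivity of $\RR$ gives $(\LL\mp\RR)z=-k$, so that $z\in\K$ and $y\in\K$.

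Now let $m'$ be the component of $m$ of least $M$-weight. Then $(\LL-\RR)m'\in\K\otimes M$, so that $m'\in\K\otimes M$. Since $\PP$ preserves $\K\otimes M$, we may subtract $m'$ and continue.
\end{proof}

\begin{rem}\label{rem:pbw}
The element $z:=\theta^2=\frac12\sum_{c,c'}\xi_c\xi_{c'}\otimes[e_c,e_{c'}]$ lies in $\Lambda^2(E^*)\otimes\g$ and commutes with $\theta$. Under (F4), the powers $\theta^{2a-1}$ and $\theta^{2a}$ thus correspond to the products $\theta z^{a-1}$ and $z^a$ in $\Lambda(E^*)\otimes S^a\g$. It follows that, for $a\geq1$,
\[
\K\cap(\Lambda(E)\otimes S^a\g)=\LL^{2a-1}(\Lambda(E)\otimes1)+\LL^{2a}(\Lambda(E)\otimes1).
\]
\end{rem}

\part{Applications to bead representations}

\section{Partitions with many rows}

This Section proves Theorem \ref{THM1} under the first condition of \eqref{eqn:range}. Set $r:=n_1+1$.

\begin{lem}\label{lem:square}
Let $n\geq2$ and let $M$ be a submodule of a tensor power of $\g$. If $\sum_iv_i\otimes m_i\in V\otimes\Lambda^n\g\otimes M$ is a cycle of weight $\leq N$, then $m_i\in\Lambda^nE\otimes M$ and $\PP^2m_i=0$.
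\end{lem}

\begin{proof}
The first assertion follows from the bound on the weight. Write $m_i=\sum a_1\otimes a_2\otimes m'$ with $m'\in\Lambda^{n-2}\g\otimes M$. By Lemma \ref{lem:fox},
\[
\sum[a_1,a_2]\otimes m'+a_2\otimes a_1m'=0 .
\]
Applying the action map once more gives $\sum a_1a_2m'=0$, and hence $\sum[a_1,a_2]m'=0$ by antisymmetry. The action on $\Lambda^{n-2}\g$ contributes zero to this sum, by the Jacobi identity. The action on $M$ contributes a non-zero multiple of $\PP^2m_i$.
\end{proof}

\begin{thm}\label{thm:nonhook}
If $\lambda$ is not a hook and $\ell(\lambda)\geq r$, then $S^\lambda\g$ is $N$-free.
\end{thm}

\begin{proof}
By Lemma \ref{lem:free}, we may take $\lambda=(2,2,1^{r-2})$, so that $S^\lambda\g\subset\Lambda^r\g\otimes\Lambda^2\g$. Let $m\in\Lambda^rE\otimes\g\otimes\g$ be one of the coefficients $m_i$ of a cycle of weight $\leq N$. Write $\theta_j$ and $z_j$ for the operators that create the $j$th copy of $\g$ by applying $\theta$ and $z$. Lemma \ref{lem:square}, Corollary \ref{cor:centralizer} and Remark \ref{rem:pbw} give
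\[
m=\theta_1u+z_1u',\qquad u\in\Lambda^{r+1}E\otimes\g,\quad u'\in\Lambda^{r+2}E\otimes\g .
\]

Write $\PP=\PP_1+\PP_2$, according to the copy of $\g$ acted upon. The summands anticommute and $\PP_1^2m=0$. Hence $\PP_2^2m=0$, that is, $\theta_1\PP^2u+z_1\PP^2u'=0$. Regard the first copy of $\g$ as a subspace of $U$ and cancel $\LL$, using Theorem \ref{thm:injective}. Separating the constant term and cancelling $\LL$ again gives $\PP^2u'=0$. By Corollary \ref{cor:centralizer}, $u'=\theta_2\omega+z_2\omega'$ for some $\omega,\omega'\in\Lambda(E)$. Thus
\[
m=\theta_1u+\theta_2z_1\omega+z_1z_2\omega' .
\]

Antisymmetrize in the two copies of $\g$. This fixes $m$ and kills the last summand. Hence $m$ lies in the image of the natural map $\Lambda^{r+1}\g\otimes\g\to\Lambda^r\g\otimes\Lambda^2\g$. By Pieri's rule, this image involves only hooks, so that $m=0$.
\end{proof}

\begin{thm}\label{thm:hook}
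For $a\geq1$ and $b\geq r$, there is a natural map of $\g$-modules $\Lambda^{2a+b-1}\g\to S^{(a,1^b)}\g$ that induces an isomorphism on $H_1$ in weights $\leq N$.
\end{thm}

\begin{proof}
Realize $S^{(a,1^b)}\g$ as the kernel of the Koszul differential $\kappa:\Lambda^b\g\otimes S^a\g\to\Lambda^{b-1}\g\otimes S^{a+1}\g$. This is multiplication by $\theta$, using the product of $S(\g)$. Let
\[
\iota:\Lambda^{2a+b-1}\g\longrightarrow\Lambda^b\g\otimes S^a\g
\]
split off $2a-1$ factors, bracket $a-1$ pairs of them, and multiply the resulting $a$ elements in $S(\g)$. Up to a non-zero scalar, $\iota$ is multiplication by $\theta z^{a-1}$. It is natural and $\g$-linear, and $\kappa\iota=0$. On $\Lambda(E)$ it is proportional to $\omega\mapsto\LL^{2a-1}(\omega\otimes1)$, so it is injective in weights $\leq N$, by Theorem \ref{thm:injective}.

Let $m$ be a coefficient of a cycle of weight $\leq N$ in $V\otimes S^{(a,1^b)}\g$. By Lemma \ref{lem:square}, Corollary \ref{cor:centralizer} and Remark \ref{rem:pbw},
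\[
m=\LL^{2a-1}(\omega\otimes1)+\LL^{2a}(\omega'\otimes1).
\]
Then $0=\kappa m=\LL^{2a+1}(\omega'\otimes1)$, so that $\omega'=0$ by Theorem \ref{thm:injective}. The cycle therefore lies in the image of $1\otimes\iota$. Its preimage is a cycle, because $\iota$ is injective in weights $\leq N$.
\end{proof}

\section{Partitions with two long rows}\label{sect:two_rows}

This Section deduces the following statement from Theorem \ref{thm:nonhook}.

\begin{thm}\label{thm:two_rows}
For $k:=600r^2w+4r$, the module $S^{(k,k)}\g$ is $N$-free.
\end{thm}

\subsection{Three ideals}

Let $\mathcal O=S(E^*)\otimes S(E^*)$, with variables $x_c$ and $y_c$, act on $S(E)\otimes S(E)$ by differentiation. Put $x=\sum_cx_ce_c$ and $y=\sum_cy_ce_c$.

\begin{nota}
Let $\dd$, $\cc_i$ and $\qq$ be the ideals of $\mathcal O$ generated by the coordinates of, respectively,
\[
x\wedge y,\qquad\ad_x^iy,\qquad Q(x,y):=\ad_x^2y\wedge\ad_x^4y\wedge\dots\wedge\ad_x^{2r}y .
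\]
Thus $\dd$ is generated by the minors $x_cy_{c'}-x_{c'}y_c$. One has $\cc_i\subset\dd$ for $i\geq1$, and $\qq\subset\dd^r$.
\end{nota}

By the Cauchy formula, the $GL(E)$-isotypical component of $\mathcal O$ of type $S^\nu(E^*)$ is irreducible under $GL(E)\times GL_2$. Its highest weight vector is divisible by the $\nu_2$th power of a minor, so that the component lies in $\dd^{\nu_2}$. This gives the first of the following facts.
\begin{enumerate}
\item[(D1)] A non-zero element of $S(E)\otimes S(E)$ whose $GL(E)$-constituents all have $\nu_2\geq q$ is not killed by $\dd^q$.
\item[(D2)] For $n\geq q\geq1$, the polarization $\FF=\sum_cx_c\otimes e_c:S^{n+1}E\otimes S^{q-1}E\to S^nE\otimes S^qE$ is injective, and its image is the subspace killed by $\dd^q$.
\end{enumerate}
For (D2), note that $\FF$ commutes with the minors, and that $S^nE\otimes S^qE=\im\FF\oplus S^{(n,q)}E$ by the representation theory of $\mathfrak{sl}_2$. Both facts also hold with $E$ replaced by $\g_{\leq s}$.

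\subsection{The calculation in a window}

\begin{lem}\label{lem:even_kernel}
Let $i\geq2$ and $n\geq\max(i+1,3d)$. Suppose that $\cc_i$ kills $m=m'+m''$, where $m'\in S^nA\otimes\g_{<s_0}$ and $m''\in S^nA\otimes A$. Then $m'\in\Theta_n$ (with factor $0$ written last) and $m''\in S^{n+1}A$.
\end{lem}

\begin{proof}
In this proof, $\PP$ denotes $\sum_cx_c\otimes\ad(e_c)$, so that $\PP^im=0$. Write $\h=\lie(B)$.

Suppose that $u\in S^jA\otimes\h$ satisfies $\PP u=0$, where $j\geq2$. Its component of length $l$ in $\h$ is a tensor in $B^{\otimes j+l}$. This tensor is fixed by $\sym_j$ and by the cycle through the last $l+1$ positions, which together generate $\sym_{j+l}$. By (F2) it vanishes unless $l=1$, and therefore $u\in S^{j+1}A$.

For $j\geq2$, the last factor of $\PP^jm$ has length $\geq2$. Applying the above to $\PP^{i-1}m,\dots,\PP m$ in turn gives $\PP^2m=0$ and $\PP m\in S^nA$. Hence $m$ is balanced. The $\beta_jm''$ vanish in $\A^{\otimes n}$, so Proposition \ref{prop:rigidity} gives $m'\in\Theta_n$. In particular $\PP m'=0$. The last factor of $\PP m''=\PP m$ now has both length $2$ and length $1$. Thus $\PP m''=0$ and $m''\in S^{n+1}A$.
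\end{proof}

\begin{lem}\label{lem:krylov}
Let $n\geq4r^2+4r$. If $m\in S^nA\otimes S^{4r}(\g_{\leq s})$ is killed by $\qq^2\dd^{2r}$, then it is killed by $\dd^{4r}$.
\end{lem}

\begin{proof}
We work in the quotient $S(A^*)\otimes S((\g_{\leq s})^*)$ of $\mathcal O$, and write $\mathfrak a$ for the ideal generated by the $x_c$. We claim that
\begin{equation}\label{eqn:ideals}
\mathfrak a^{2r}\dd^2\subset\cc_i\dd\qquad\text{for }2\leq i\leq2r .
\end{equation}
By duality, we must show that an element $u\in S^{2r+2}A\otimes S^2(\g_{\leq s})$ killed by $\cc_i\dd$ is killed by $\dd^2$. For every minor $\delta$, Lemma \ref{lem:even_kernel} applies to $\delta u$. It shows that $\delta u$ is killed by the minors with both indices in the window. The remaining non-zero minors are $\pm x_cy_{c'}$ with $e_{c'}$ small. It therefore suffices to show that the component $u'\in S^{2r+2}A\otimes S^2(\g_{<s_0})$ of $u$ vanishes.

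By Lemma \ref{lem:even_kernel}, every $x_cy_{c'}u'$ lies in $\Theta_{2r+1}$. Thus the two small factors of $u'$ lie in $D$ and its first $A$-factor lies in $[D,D]\subset D^{\otimes 2}$. Moreover, exchanging either small factor with the first letter of that $A$-factor changes the sign of $u'$. Exchanging the two small factors is a product of three such transpositions, so it also changes the sign. But $u'$ is symmetric in them. Hence $u'=0$, which proves \eqref{eqn:ideals}.

For $x\in A$ and $y\in\g_{\leq s}$, the bracket $[x,y]\in\h$ has weights $<3s_0$, hence lengths $1$ and $2$ only. So $\ad_x^iy$ has lengths $i$ and $i+1$ only. The $r$ factors of $Q(x,y)$ therefore take values in independent subspaces, and $\qq=\cc_2\cc_4\cdots\cc_{2r}$ in our quotient ring. Multiplying together $2r$ inclusions \eqref{eqn:ideals} gives
\[
\mathfrak a^{4r^2}\dd^{4r}\subset\qq^2\dd^{2r}.
\]
If $\delta$ is a product of $4r$ minors, then $\delta m\in S^{n-4r}A$ is thus killed by $\mathfrak a^{4r^2}$. As $n-4r\geq4r^2$, it is zero.
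\end{proof}

\subsection{Proof of Theorem \ref{thm:two_rows}}

The square of a decomposable vector of $\Lambda^r\g$ lies in $S^{(2^r)}\g$. Hence $(x,y)\mapsto Q(x,y)^{\otimes2}$ defines a $\g$-linear map $S^{2r(r+1)}\g\otimes S^{2r}\g\to S^{(2^r)}\g$. Composing with the coproducts gives a $\g$-linear map
\[
S^{(k,k)}\g\subset S^k\g\otimes S^k\g\longrightarrow S^{(2^r)}\g\otimes S^{k-2r(r+1)}\g\otimes S^{k-2r}\g .
\]
The target is $N$-free, by Theorem \ref{thm:nonhook} and Lemma \ref{lem:free}. It suffices to show that this map is injective in weights $\leq N$. Suppose, on the contrary, that a non-zero homogeneous $m\in S^{(k,k)}E$ is killed by $\qq^2$.

Put $J=300r^2$ and $q=4r$, so that $k=2Jw+q$. Apply Lemma \ref{lem:greedy} to $m$, with $0$ and $2J$ in place of $p$ and $J$. Exchanging $x$ and $y$ preserves $m$ up to sign. We may therefore replace $g$ by a monomial of degree $J$ in the variables $x_c$ alone.

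Since $\deg(gf)\leq2Jw$, Pieri's rule shows that all constituents of $gfm$ have $\nu_2\geq q$. By (D1), there is a product $\delta$ of $q$ minors with $\delta gfm\neq0$. Enlarge $f$ until this is a non-zero scalar, and set $m_1=fm$. Then
\[
m_1\in S^{J+q}(\g_{\leq s})\otimes S^q(\g_{\leq s}),\qquad\dd^qm_1\neq0,\qquad\qq^2m_1=0 .
\]
As $gm_1\neq0$, the weight of $m_1$ exceeds $0.99Js$. By \eqref{eqn:deficit}, each of its terms has fewer than $J/4+50q$ small factors.

Choose a monomial $f'$ of maximal degree in the small variables $x_c$ such that $\dd^qf'm_1\neq0$. Then $f'm_1$ has bidegree $(n,q)$, where
\[
n>\tfrac34J-49q\geq4r^2+4r .
\]
By maximality and (D2), $x_cf'm_1\in\im\FF$ for each small $x_c$. By Lemma \ref{lem:integrate}, $f'm_1$ is congruent modulo $\im\FF$ to some $m_2\in S^nA\otimes S^q(\g_{\leq s})$. Both $\dd^q$ and its subideal $\qq^2\dd^{2r}$ kill $\im\FF$. Hence $\dd^qm_2\neq0$ and $\qq^2\dd^{2r}m_2=0$, which contradicts Lemma \ref{lem:krylov}.\qed

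\section{The multiplicities}

It remains to deduce the statements of the Introduction.

\begin{proof}[Proof of Theorem \ref{THM1}]
Both $d$ and $w$ are $O(\log N)$. Hence $n_0=O((\log N)^2)$, $r=O((\log N)^3)$, and the integer $k$ of Theorem \ref{thm:two_rows} is $O((\log N)^7)$. Choose $C$ so that \eqref{eqn:range} implies $\ell(\lambda)>r$ or $\lambda_2\geq k$. In the first case, apply Theorems \ref{thm:nonhook} and \ref{thm:hook}. In the second, $\lambda$ contains $(k,k)$, and we apply Theorem \ref{thm:two_rows} and Lemma \ref{lem:free}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{COR2}]
The character of $\g$ is $\mathcal L$ \cite[Chapter 8]{Reu93}. By \eqref{eqn:complex}, the character of $H_0(\g;S^\lambda\g)$ is the sum of $\chi_\lambda$ and the character of $H_1(\g;S^\lambda\g)$. This settles the case where $\lambda$ is not a hook.

For hooks, we use the calculation for exterior powers in \cite[Section 1.2]{GH22}, translated as in \cite[Section 1]{Pow25}. It states that, for $j\geq1$, both $H_1(\g;\Lambda^j\g)^{[N]}$ and $H_0(\g;\Lambda^{j+2}\g)^{[N]}$ correspond to $\mathrm{sgn}_N\otimes H_{N-j-2}(\mathcal M_{0,N})$. The character $\eta_j$ of $H_1(\g;\Lambda^j\g)$ thus satisfies $\eta_j=\chi_{(1^{j+2})}+\eta_{j+2}$. Iterate this relation, starting from $j=2a+b-1$.
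\end{proof}

\begin{proof}[Proof of Proposition \ref{PROP3}]
As in \cite{GH22}, we use the Euler characteristic as a lower bound. Put $n=|\lambda|$, let $f^\lambda$ be the dimension of the simple $\sym_n$-module indexed by $\lambda$, and let $c(N,n)$ be the number of permutations of $N$ letters with $n$ cycles. The $\sym_N$-module corresponding to $(S^\lambda\g)^{[N]}$ has dimension $f^\lambda c(N,n)$. The Euler characteristic of \eqref{eqn:complex} therefore has dimension
\[
f^\lambda\big(c(N,n)-Nc(N-1,n)\big)=f^\lambda\big(c(N-1,n-1)-c(N-1,n)\big).
\]
It suffices to show that this is negative, which is clear for $n=1$.

Let $\epsilon_j$ be the $j$th elementary symmetric function of $1,\frac12,\dots,\frac1{N-2}$, so that $c(N-1,n)=(N-2)!\,\epsilon_{n-1}$. For $n\geq2$, one has $(n-1)\epsilon_{n-1}\geq(\epsilon_1-n+2)\epsilon_{n-2}$. Since $\epsilon_1>\log N-1\geq2n-1$, it follows that $\epsilon_{n-1}>\epsilon_{n-2}$.
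\end{proof}

\begin{exam}
The correction for hooks is already needed for $\rho=(1^N)$. This isotypical component is computed by the free Lie superalgebra on one odd generator. For $\lambda=(a,1^b)$, one finds that $\langle\chi_\lambda,s_{(1^N)}\rangle$ is $1$ for $N=2a+b-1$, is $-1$ for $N=2a+b+1$, and is zero otherwise. The correction in Corollary \ref{COR2} cancels the negative value. What remains agrees with \cite[Theorem 2]{Pow22}.
\end{exam}

\begin{rem}
To reach partitions close to a single long row by this method, one would need Theorem \ref{thm:injective} for symmetric powers in place of exterior powers. The proof above does not extend, because $S^2\A$ is not in general a free $U\n$-module. We do not know whether Theorem \ref{THM1}(1) holds whenever $|\lambda|$ exceeds a fixed power of $\log N$.
\end{rem}

\end{document}
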